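\documentclass[a4paper,aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\imp}{m_{\rm imp}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{Exact non-thermal steady state of an excited impurity among dipolar fermions in a one-dimensional harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ dipolar fermions and a contact-coupled impurity in a one-dimensional harmonic trap, after a quench which places the impurity in the oscillator level $m$. Numerical work on 3+1 atoms has indicated relaxation without thermalization. We prove this behavior in the limit of large $m$, and obtain the steady state in closed form. The proof holds for every $N\geq2$, for generic couplings of any strength and sign, and for infinite times. The level distribution of the impurity relaxes to an arcsine law between $m(N-1)^2/(N+1)^2$ and $m$. Its mean is $m(N^2+1)/(N+1)^2$, whereas the thermal value is $m/(N+1)$. The reason is a cluster structure of the spectrum: taken modulo the trap frequency, energy levels accumulate only at sums of energies of smaller clusters. Dipolar interactions isolate the accumulation points which belong to the intact majority cloud, and this protects the cloud from being heated at any time.
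\end{abstract}

\maketitle

\section{Introduction}

Statistical mechanics predicts that an isolated system forgets its initial state, apart from a few conserved quantities. For quantum systems, this expectation is usually based on the eigenstate thermalization hypothesis \cite{rigol}. Deciding whether a given Hamiltonian meets it is hard, because the question concerns highly excited states and infinite times. Analytic counterexamples typically rely on solvable models, see Ref.~\cite{reimann} for a recent one.

Cold atoms in one dimension give access to this question in the laboratory. Colliding clouds can oscillate for a long time without thermalizing \cite{kinoshita}, and dipolar interactions have been used to tune their relaxation \cite{tang}. It is also possible to prepare a definite number of fermions together with a single impurity \cite{wenz}. For this setting, Gra{\ss} \cite{grass} proposed to excite the impurity and to follow its oscillator level. He diagonalized the Hamiltonian of three dipolar fermions and one impurity in a basis of up to 22 orbitals. With sufficiently strong dipolar interactions, the level relaxed to its diagonal ensemble average, which differed from the thermal one. Later studies of chaos and thermalization in few-atom traps \cite{fogarty,lydzba,anhtai} have also been numerical. To our knowledge, neither the steady state nor its persistence beyond the simulated sizes and times has been established.

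In this article, we solve the problem for a highly excited impurity. Let $m$ be its initial level and $N\geq2$ the number of majority atoms. For generic couplings, we prove that the level relaxes to
\begin{equation}
\label{main}
 \langle \imp\rangle_{\rm DE}=\frac{N^2+1}{(N+1)^2}\,m+o(m),
 \qquad\text{whereas}\qquad
 \langle \imp\rangle_{\rm th}=\frac{m}{N+1}+o(m),
\end{equation}
and we find its full probability distribution. The couplings need not be small, and no basis is truncated. Time is sent to infinity first, and then $m$, at fixed $N$ and fixed couplings.

The physical picture, in which clusters of particles stay far apart in phase space, has appeared before. Yang and Cooper \cite{yang} used numerics and semiclassical arguments to describe bosons in the lowest Landau level by bound clusters. They found series of levels which converge to cluster energies, and slow dephasing within each series. Similar towers of states are known for particles orbiting in anti-de Sitter space \cite{kravchuk}, where they have been related to many-body scars at the level of perturbation theory in the spin \cite{dodelson}. What we add is a proof that, in the trapped gas, such states survive as exact eigenstates at finite coupling and control the quench at all times. Our main tool is an analogue of the Hunziker--van Winter--Zhislin theorem \cite{hunziker,damak} for energies modulo the trap frequency. It draws on the use of periodic free motion in the theory of eigenvalue clusters \cite{weinstein}.

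Section~\ref{sec:system} introduces the model, and Section~\ref{sec:thermo} provides the thermal reference values. In Section~\ref{sec:static}, we analyze the spectrum and the eigenstates. Section~\ref{sec:dyn} contains the main result, Theorem~\ref{thm:main}, and its proof. In Section~\ref{sec:disc}, we discuss eigenstate thermalization, and show that the result fails without dipolar interactions. Technical estimates are derived in the appendices.

\section{System}
\label{sec:system}

We use the model of Ref.~\cite{grass}, in oscillator units. The impurity has the label $0$, the majority atoms have the labels $1,\dots,N$, and $n=N+1$. With $a_j=(x_j+ip_j)/\sqrt2$, the Hamiltonian is
\begin{equation}
 H=H_{\rm osc}+u\sum_{1\leq i<j\leq N}U\Big(\frac{x_i-x_j}{\lambda}\Big)+gV,
 \qquad H_{\rm osc}=\sum_{j=0}^N a_j^\dagger a_j,
 \qquad V=\sum_{j=1}^N\delta(x_0-x_j).
\end{equation}
Here $\lambda>0$ is the ratio of the transverse and axial oscillator lengths. The effective dipolar potential \cite{sinha} is
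\begin{equation}
\label{U}
 U(x)=-2|x|+\sqrt{2\pi}\,(1+x^2)\,e^{x^2/2}\,{\rm erfc}\Big(\frac{|x|}{\sqrt2}\Big)
 =2\int_0^\infty ds\ s^2e^{-s^2/2-s|x|}.
\end{equation}
The second form follows by differentiating $\int_0^\infty e^{-s^2/2-sx}ds$ twice. It shows that $U$ is positive, bounded, integrable and Lipschitz continuous, and that $U(x/\lambda)$ is analytic in $\lambda$ with respect to the supremum norm.

We write $V=\gamma^*\gamma$, where $\gamma$ restricts a wave function to the $N$ planes $x_0=x_j$. The operator $H$ is defined by its quadratic form. It has compact resolvent, and for every $\eta>0$,
\begin{equation}
\label{form}
 \pm(H-H_{\rm osc})\leq \eta H_{\rm osc}+C_\eta .
\end{equation}
Unless stated otherwise, we impose no exchange symmetry, so our results hold in particular for fermions. The letter $C$ denotes constants which may depend on $N$ and on the couplings, but not on $m$, on time, or on the level index $K$ used below. The oscillator orbitals $\varphi_k$ obey $\|\varphi_k\|_\infty=O(k^{-1/12})$ \cite{szego}.

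Let $B=N^{-1/2}\sum_{j\geq1}a_j$ be the center-of-mass mode of the majority cloud. The total center of mass, and the motion of the impurity relative to the cloud, are described by
\begin{equation}
\label{modes}
 A=\frac{a_0+\sqrt N B}{\sqrt n},\qquad b=\frac{\sqrt N a_0-B}{\sqrt n},
 \qquad\text{so that}\qquad a_0=\frac{A+\sqrt N b}{\sqrt n}.
\end{equation}
The mode $A$ decouples \cite{kohn}:
\begin{equation}
 H=A^\dagger A+h,\qquad h=h(g)=b^\dagger b+h_c+gV .
\end{equation}
Here $h_c$ is the internal Hamiltonian of the cloud. It acts on the coordinates $y_j=x_j-N^{-1}\sum_{i\geq1}x_i$. We denote its eigenvalues by $\eps$, and its eigenprojections by $P_\eps$.

\section{Time evolution and thermodynamics}
\label{sec:thermo}

The initial state is
\begin{equation}
 \Psi_m=\ket{m}_0\otimes\Phi ,
\end{equation}
where $\Phi$ is any normalized state of the majority atoms which has finite energy and does not depend on $m$. Examples are the interacting ground state, and the Fermi sea used in Ref.~\cite{grass}. The energy is $\langle H\rangle=m+O(1)$. We monitor the impurity level $\imp=a_0^\dagger a_0$.

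Expectation values in the state $e^{-iHt}\Psi_m$ are written $\langle O\rangle_t$, and a bar denotes the average over $0\leq t<\infty$. If $\Pi_E$ are the eigenprojections of $H$, this average is given by the diagonal ensemble,
\begin{equation}
\label{DE}
 \overline{\langle O\rangle_t}=\sum_E\bra{\Psi_m}\Pi_E\,O\,\Pi_E\ket{\Psi_m}\equiv\langle O\rangle_{\rm DE}.
\end{equation}
Relaxation means that the time-averaged square of $\langle O\rangle_t-\langle O\rangle_{\rm DE}$ is small.

For comparison, consider the canonical ensemble with fermionic majority atoms, and let $Z(s)={\rm Tr}\,e^{-\beta(H+s\imp)}$ for $s>-1$. By Eq.~(\ref{form}) and the min-max principle, $Z(s)$ has the same leading behavior for $\beta\to0$ as in the ideal gas, $\beta^nZ(s)\to1/[N!(1+s)]$. The Bogoliubov inequality $\ln Z(s)\geq\ln Z(0)-s\beta\langle\imp\rangle_{\rm th}$, used for small $s$ of both signs, then gives $\beta\langle\imp\rangle_{\rm th}\to1$. Replacing $\imp$ by $H$ gives $\beta\langle H\rangle_{\rm th}\to n$. This proves the thermal value in Eq.~(\ref{main}).

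The conservation of $A^\dagger A$ does not alter this value. If only $h$ is thermal, the same argument yields $\langle b^\dagger b\rangle\simeq\langle h\rangle/N$ at high energy. For any distribution over the levels of $A$, Eq.~(\ref{modes}) then gives $\langle\imp\rangle\simeq(\langle A^\dagger A\rangle+\langle h\rangle)/n$ again.

\section{Static properties}
\label{sec:static}

\subsection{The spectrum modulo the trap frequency}

Let $\D$ be a decomposition of the $n$ atoms into $|\D|$ clusters. We call it proper if $|\D|\geq2$. Let $h^\D$ be $h$ with all interactions between different clusters removed. It is the sum of the internal Hamiltonians $h_X$ of the clusters $X\in\D$, and of $|\D|-1$ oscillators with integer spectrum. For a single atom, $h_X=0$. A \emph{threshold} of a proper $\D$ is a sum of one eigenvalue of each $h_X$, taken modulo 1.

\begin{theorem}
\label{thm:hvz}
For all real $u,g$, all $\lambda>0$, and every continuous function $f$ of period 1, the operator
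\begin{equation}
\label{connected}
 \sum_\D(-1)^{|\D|-1}(|\D|-1)!\ f(h^\D)
\end{equation}
is compact. The thresholds form a closed countable subset of $\mathbb R/\mathbb Z$. Outside any neighborhood of this set, $h$ has only finitely many eigenvalues, counted with multiplicity. The same holds for each subsystem of two or more atoms.
\end{theorem}

\begin{proof}
Compactness is shown in Appendix~\ref{app:prop}. The rest follows by induction on the number of atoms. Suppose that, for each smaller cluster, its eigenvalues modulo 1 together with its thresholds form a closed countable set. The thresholds of the whole system are a finite union of sums of such sets, so they are closed and countable. If $f$ vanishes on them, then $f(h^\D)=0$ for all proper $\D$, and $f(h)$ is compact. This proves the statement about the eigenvalues, and closes the induction.
\end{proof}

The decomposition which matters for the quench is $\D_0=\{0\}\{1,\dots,N\}$. Its thresholds are the cloud energies $\eps$. Let $\mathcal T$ be the set of thresholds of all \emph{other} proper decompositions. It is closed as well, since $\D_0$ is not a refinement of any of them.

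\subsection{Generic couplings}

We use a standard result of analytic perturbation theory \cite{kato}. For a self-adjoint analytic family with compact resolvent and fixed operator or form domain, the eigenvalues and eigenvectors can be arranged in countably many branches which are analytic on the whole real parameter interval. Let $E_a(g)$ be the branches of $h(g)$. We call $(u,\lambda,g)$ \emph{generic} if the following conditions hold:
\begin{itemize}
\item[(G1)] No cloud energy $\eps$ is congruent modulo 1 to a point of $\mathcal T$, or to a different cloud energy.
\item[(G2)] For each $\eps$, the operator $P_\eps YP_\eps$ with $Y=\sum_jy_j^2$ is a multiple of $P_\eps$.
\item[(G3)] A combination $E_a-E_b-E_c+E_d$ vanishes at $g$ only if it vanishes identically.
\end{itemize}

\begin{lemma}
\label{lem:generic}
Let $N\geq2$. For Lebesgue-almost every $(u,\lambda)\in\mathbb R\times(0,\infty)$, all but countably many $g$ are generic.
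\end{lemma}

The proof is given in Appendix~\ref{app:generic}. Condition (G1) is where the dipolar interactions enter. At $u=0$, all $\eps$ are integers, and the intact cloud is resonant with its fragments.

\subsection{Towers of eigenstates}

We fix generic couplings and a cloud energy $\eps$ of multiplicity $d$. The energies of $h_c$ accumulate modulo 1 only at points of $\mathcal T$, by Theorem~\ref{thm:hvz}. Hence (G1) provides a $\Delta\in(0,1/4)$ such that neither $\mathcal T$ nor any other cloud energy comes within $2\Delta$ of $\eps$ modulo 1. Let
\begin{equation}
 P_K=\ket{K}_b\bra{K}\otimes P_\eps ,
\end{equation}
and let $Q_K$ be the spectral projection of $h$ on the interval $|E-\eps-K|<\Delta$. At $g=0$, the two projections coincide.

We need three estimates. The first two are derived in Appendix~\ref{app:prop}:
\begin{align}
 &\|\gamma\,1_I(h)\|\leq C\quad\text{for all intervals $I$ of unit length,}\label{S1}\\
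 &\int_0^{2\pi}\|\gamma e^{-iht}\psi\|^2dt\leq C\int_0^{2\pi}\|\gamma e^{-ih(0)t}\psi\|^2dt\leq C'\|\psi\|^2 .\label{S2}
\end{align}
Summing the square of Eq.~(\ref{S1}) over unit intervals, weighted by their inverse squared distance from $z$, gives
\begin{equation}
\label{S3}
 \|\gamma(1-Q_K)(h-z)^{-1}\|\leq C\qquad\text{for }|z-\eps-K|\leq\Delta/2 .
\end{equation}
Moreover $\|\gamma P_K\|^2\leq N\|\varphi_K\|_\infty^2\to0$, see Eq.~(\ref{Vrho}).

\begin{lemma}
\label{lem:tower}
As $K\to\infty$,
\begin{equation}
 \|Q_K-P_K\|\to0,\qquad\|(h-\eps-K)Q_K\|\to0,\qquad\|\gamma Q_K\|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be periodic and supported within $2\Delta$ of $\eps$ modulo 1. Among the proper decompositions, only $\D_0$ contributes to Eq.~(\ref{connected}). Therefore $f(h)-f(\eps)\,1\otimes P_\eps$ is compact. A compact operator multiplied by the mutually orthogonal projections $Q_K$ tends to zero in norm. Choosing $f(E)=E-\eps$ for $|E-\eps|\leq\Delta$ proves the second claim. Choosing $f=1$ there shows that $\|(1-1\otimes P_\eps)Q_K\|\to0$.

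Now let $\phi\in\Ran Q_K$ be a unit vector. We have
\begin{equation}
 (K'-K)P_{K'}\phi=P_{K'}(h-\eps-K)\phi-g(\gamma P_{K'})^*\gamma\phi ,
\end{equation}
and $\|\gamma\phi\|\leq C$ by Eq.~(\ref{S1}). It follows that
\begin{equation}
 \sum_{K'\neq K}\|P_{K'}\phi\|^2\leq\sum_{K'\neq K}\frac{o(1)+C\|\gamma P_{K'}\|^2}{(K'-K)^2}\to0 .
\end{equation}
Since $\sum_{K'}P_{K'}=1\otimes P_\eps$, we obtain $\|(1-P_K)Q_K\|\to0$. Conversely,
\begin{equation}
 (1-Q_K)P_K=g(1-Q_K)(h-\eps-K)^{-1}\gamma^*\gamma P_K
\end{equation}
tends to zero by Eq.~(\ref{S3}). This proves the first claim, and $Q_K$ has rank $d$ for large $K$. Finally, Eq.~(\ref{S2}) applied to each of the $d$ normalized eigenvectors $\phi\in\Ran Q_K$ gives $\|\gamma\phi\|\leq C\|\gamma P_K\|+C\|(1-P_K)\phi\|\to0$.
\end{proof}

Thus each cloud state carries an infinite tower of exact eigenstates, in which the impurity oscillates through an undisturbed cloud. We write their energies as $\eps+K+s_{K,i}$, with $i=1,\dots,d$ and $s_{K,i}\to0$.

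\section{Dynamic properties - Impurity quench}
\label{sec:dyn}

We measure the impurity level in units of its initial value, $\xi=\imp/m$, and define
\begin{equation}
\label{xi}
 \xi(\theta)=\frac{|1+Ne^{i\theta}|^2}{n^2},\qquad \xi_-=\xi(\pi)=\Big(\frac{N-1}{N+1}\Big)^2 .
\end{equation}

\begin{theorem}
\label{thm:main}
Let $N\geq2$, let $(u,\lambda,g)$ be generic, and let $\Phi$ have finite energy. As $m\to\infty$, the following holds.
\begin{itemize}
\item[(a)] For every $\eta>0$, the probability of finding $\xi$ outside $[\xi_--\eta,1+\eta]$ tends to zero, uniformly for all times. For every cloud energy, $\sup_t|\langle P_\eps\rangle_t-\langle P_\eps\rangle_0|\to0$.
\item[(b)] For every bounded continuous function $F$, and also for $F(\xi)=\xi$,
\begin{equation}
\label{relax}
 \overline{\big|\langle F(\xi)\rangle_t-F_\infty\big|^2}\to0,\qquad
 F_\infty=\int_0^{2\pi}\frac{d\theta}{2\pi}F(\xi(\theta))=\int_{\xi_-}^1\frac{F(x)\,dx}{\pi\sqrt{(x-\xi_-)(1-x)}} .
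\end{equation}
\end{itemize}
In particular, Eq.~(\ref{main}) holds, and the temporal standard deviation of $\langle\imp\rangle_t$ is $o(m)$.
\end{theorem}

Part (a) will follow from Lemma~\ref{lem:tower}. For part (b), we also need to know that different parts of a tower dephase.

\subsection{Transition frequencies}

For $r\geq1$, let $\Omega_K^r$ be the set of the differences $s_{K,i}-s_{K-r,j}$.

\begin{lemma}
\label{lem:freq}
Fix generic couplings, $\eps$ and $r$. If $K\leq K'\leq2K$, and if $\Omega_K^r$ and $\Omega_{K'}^r$ have a common element, then $K'-K=o(\sqrt K)$, uniformly as $K\to\infty$.
\end{lemma}

\begin{proof}
We first continue the tower analytically from the given coupling $g$ to zero. Along the real axis it could meet other thresholds, so we pass through complex couplings $\zeta$.

Let $g_*$ be $0$ or $g$, let $0<\varrho<\Delta/2$, and let $z$ lie on the circle $|z-\eps-K|=\varrho$. By Eq.~(\ref{S3}) and Lemma~\ref{lem:tower}, for all sufficiently large $K$,
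\begin{equation}
 \|(h(g_*)-z)^{-1}\gamma^*\|\leq C+2\|\gamma Q_K\|/\varrho\leq2C ,
\end{equation}
where $C$ does not depend on $\varrho$. Suppose that $h(\zeta)\phi=z\phi$, with $\|\phi\|=1$ and ${\rm Im}\,\zeta>0$. The imaginary part of $\bra\phi h(\zeta)\ket\phi=z$ gives $\|\gamma\phi\|^2\leq\varrho/{\rm Im}\,\zeta$. On the other hand, $\phi=-(\zeta-g_*)(h(g_*)-z)^{-1}\gamma^*\gamma\phi$. Together, these relations imply ${\rm Im}\,\zeta\leq4C^2\varrho|\zeta-g_*|^2$. Hence the circle contains no eigenvalue if $\zeta$ lies in the disk
\begin{equation}
 {\rm Im}\,\zeta>4C^2\varrho\,|\zeta-g_*|^2 .
\end{equation}
This disk touches the real axis at $g_*$ and has the radius $1/(8C^2\varrho)$. We fix $\varrho$ so small that the disks for $g_*=0$ and $g_*=g$ overlap.

Now consider the four circles belonging to $K$, $K-r$, $K'$ and $K'-r$. They are free of eigenvalues also for $\zeta$ in small complex neighborhoods of $0$ and $g$. With the two disks, these neighborhoods form a connected domain. Throughout it, each circle encloses $d$ eigenvalues. The function
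\begin{equation}
 R(\zeta)=\prod_{i,j,i',j'}\big(s_{K,i}-s_{K-r,j}-s_{K',i'}+s_{K'-r,j'}\big)
\end{equation}
is a symmetric polynomial in each of the four groups of eigenvalues, so it is analytic on the domain. By assumption, one factor vanishes at $g$. By (G3), it vanishes on a real interval, and therefore $R\equiv0$.

Near $\zeta=0$, we have $s_{K,i}=\zeta v_{K,i}+O(\zeta^2)$, where the $v_{K,i}$ are the eigenvalues of $P_KVP_K$. The leading coefficient of $R$ must vanish, so $v_{K,i}-v_{K-r,j}=v_{K',i'}-v_{K'-r,j'}$ for some indices. In Appendix~\ref{app:contact}, we use (G2) to show that
\begin{equation}
\label{slopes}
 v_{K,i}=\nu_1K^{-1/2}+\nu_2K^{-3/2}+o(K^{-2}),
\end{equation}
with $\nu_1>0$ and $\nu_2$ independent of $i$. Thus $v_{K,i}-v_{K-r,j}=-\frac12r\nu_1K^{-3/2}+o(K^{-2})$. The coincidence requires $K^{-3/2}-K'^{-3/2}=o(K^{-2})$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

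\emph{Initial state.} We expand $\Phi$ in products $\ket\ell_B\otimes\chi$ with $\chi\in\Ran P_\eps$. For bounded observables, it is enough to treat finite sums, since the norm of the remainder does not depend on $m$ or $t$. Consider one term, with $\|\chi\|=1$ and $M=m+\ell$. In terms of the modes (\ref{modes}),
\begin{equation}
 \ket m_0\ket\ell_B=\sum_{K=0}^Mc_K\ket{M-K}_A\ket K_b ,
\end{equation}
with real $c_K$. The weights $c_K^2$ give the distribution of
\begin{equation}
 b^\dagger b=\frac1n\Big[Na_0^\dagger a_0+B^\dagger B-\sqrt N(a_0^\dagger B+B^\dagger a_0)\Big].
\end{equation}
Near the level $m$, the matrix elements of $a_0/\sqrt m$ tend to 1. Hence all moments of $(K-Nm/n)/\sqrt m$ converge to those of $-\sqrt N(B+B^\dagger)/n$ in the state $\ket\ell$. This limiting distribution has a density and is determined by its moments. We conclude that the weights concentrate at $K=Nm/n+O(\sqrt m)$, and that intervals of length $o(\sqrt m)$ carry uniformly vanishing weight. From now on, we drop the terms with $|K-Nm/n|>m^{3/4}$.

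\emph{Evolution.} By Lemma~\ref{lem:tower}, the polar decomposition of $Q_KP_K$ gives a unitary map $J_K$ from $\Ran P_\eps$ to $\Ran Q_K$, which differs from $\chi\mapsto\ket K_b\chi$ by $o(1)$ in norm. The matrix $S_K=J_K^*(h-\eps-K)J_K$ has the eigenvalues $s_{K,i}$. With $\chi_K(t)=e^{-iS_Kt}\chi$, we obtain
\begin{equation}
\label{evol}
 e^{-iHt}\ket m_0\ket\ell_B\,\chi=e^{-i(M+\eps)t}\sum_Kc_K\ket{M-K}_A\ket K_b\,\chi_K(t)+o(1).
\end{equation}
The error is uniform in $t$, because it arises only from replacing $J_K$ at the initial and the final time. The errors for different $K$ are orthogonal, since they belong to different levels of $A$. Equation~(\ref{evol}) proves the statement about $P_\eps$.

\emph{Impurity level.} The operator $\xi$ commutes with $A^\dagger A+b^\dagger b$ and with $P_\eps$. Terms (\ref{evol}) with different $(\ell,\eps)$ therefore do not interfere in $\langle F(\xi)\rangle_t$, and we may continue with one of them. At fixed $M$, we have $0\leq\xi\leq M/m\leq2$. By Eq.~(\ref{modes}), $\xi$ is tridiagonal in $K$, with the elements
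\begin{equation}
 \xi_{K,K}=\frac{M-K+NK}{nm}\to\frac{N^2+1}{n^2},\qquad
 \xi_{K-1,K}=\frac{\sqrt{NK(M-K+1)}}{nm}\to\frac N{n^2}.
\end{equation}
After a Fourier transformation in $K$, the limiting matrix is multiplication by $\xi(\theta)$. For polynomial $F$, and by uniform approximation on $[0,2]$ for continuous $F$, this gives
\begin{equation}
\label{symbol}
 \langle F(\xi)\rangle_t=\int_0^{2\pi}\frac{d\theta}{2\pi}F(\xi(\theta))\,\Big\|\sum_Kc_Ke^{iK\theta}\chi_K(t)\Big\|^2+o(1),
\end{equation}
uniformly in $t$. Taking $F$ to vanish on $[\xi_-,1]$ completes the proof of (a).

\emph{Dephasing.} The squared norm in Eq.~(\ref{symbol}) has the Fourier coefficients
\begin{equation}
 G_r(t)=\sum_Kc_Kc_{K-r}\,\langle\chi_{K-r}(t)|\chi_K(t)\rangle ,
\end{equation}
with $G_0\to1$ and $G_{-r}=G_r^*$. For polynomial $F$, only finitely many of them contribute. For $r\geq1$, the scalar product has modulus at most 1, and oscillates with frequencies in $\Omega_K^r$. Therefore,
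\begin{equation}
 \overline{|G_r|^2}\leq\sum_{K,K':\ \Omega_K^r\cap\Omega_{K'}^r\neq\emptyset}|c_Kc_{K-r}|\,|c_{K'}c_{K'-r}| .
\end{equation}
By Lemma~\ref{lem:freq}, the sum over $K'$ at fixed $K$ covers an interval of length $o(\sqrt m)$, so it tends to zero uniformly. The remaining sum is at most 1. This proves Eq.~(\ref{relax}) for polynomial $F$ in a single term, and hence for all bounded continuous $F$ and all $\Phi$.

\emph{Mean value.} Energy conservation and Eq.~(\ref{form}) give $\langle H_{\rm osc}\rangle_t/m\to1$. By Eq.~(\ref{evol}), $H_{\rm osc}/m$ also tends to 1 in probability. Both limits are uniform in $t$. Thus the event $H_{\rm osc}>2m$ contributes $o(m)$ to $\langle H_{\rm osc}\rangle_t$. Since $\imp\leq H_{\rm osc}$ and the two operators commute, we may replace $\xi$ by the bounded function $\min(\xi,2)$. The average of $\xi(\theta)$ is $(N^2+1)/n^2$, which completes the proof. \qed

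\section{Dynamic properties - Discussion}
\label{sec:disc}

For generic couplings and large $m$, we have found the following:
\begin{itemize}
\item The impurity never heats the cloud or breaks it up.
\item The whole level distribution of the impurity relaxes. Its limit depends on $N$ only, and not on the couplings or on the state of the cloud.
\item The steady state is not thermal. For large $N$, the impurity keeps almost all of its energy, while its thermal share tends to zero.
\end{itemize}

Equation~(\ref{xi}) has a simple meaning. In the frame which rotates with the trap frequency, the impurity and the cloud are two distant spots in the phase-space plane. Their collisions make them circle slowly around the common center of mass. The amplitude of the impurity is then $\sqrt m\,(1+Ne^{i\theta})/n$, and relaxation is the loss of the angle $\theta$. To first order in $g$, Eq.~(\ref{slopes}) gives a rotation frequency of order $|g|m^{-3/2}$, and a dephasing time of order $m^2/|g|$. These time scales are estimates, and are not part of the theorem.

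For $N=3$, the diagonal ensemble gives $5m/8$, and the thermal ensemble gives $m/4$. The simulations of Ref.~\cite{grass} used $m=8$. They found long-time means between 3.4 and 6.0, depending on $u$, and a thermal value of 2.8 at $u=10$. The sign of the discrepancy agrees with our result, but the dependence on $u$ shows that $m=8$ is not yet asymptotic.

The towers also violate the eigenstate thermalization hypothesis by an amount proportional to the energy.

\begin{proposition}
For generic couplings and every $x\in[1/n,N/n]$, there is a sequence of eigenstates of $H$, antisymmetric in the majority atoms, with $E\to\infty$ and $\langle\imp\rangle/E\to x$.
\end{proposition}

\begin{proof}
Choose $\eps$ with an antisymmetric eigenvector. Since $Q_K$ commutes with permutations of the majority atoms, Lemma~\ref{lem:tower} provides antisymmetric eigenvectors $\phi_K\in\Ran Q_K$ for large $K$. They satisfy $\langle b^\dagger b\rangle=K+o(K)$. The lower bound follows from the lemma, and the upper bound from Eq.~(\ref{form}). The eigenstate $\ket j_A\phi_K$ has $E=j+K+O(1)$ and $\langle\imp\rangle=(j+NK)/n+o(K)$. The ratio $j/K$ can be chosen freely.
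\end{proof}

The largest violation occurs for $j=0$, that is, within a single center-of-mass sector.

Finally, let us show that the dipolar interactions are essential. Theorem~\ref{thm:main}(a) says that the probability of finding the impurity in one of the $N$ lowest levels tends to zero at all times. This is false for contact interactions alone.

\begin{proposition}
Let $u=0$, let $\Phi$ be the Fermi sea, and let $m\geq N$. For all but countably many $g$, the time-averaged probability of $\imp<N$ is at least $N/n^2$.
\end{proposition}

\begin{proof}
We exclude the countably many $g$ at which a non-constant eigenvalue branch of $H$ takes an integer value. By the Hellmann--Feynman theorem, the eigenvectors with integer energy then obey $\gamma\phi=0$, so they are eigenvectors of $H_{\rm osc}$. Expand such a vector in the orbitals $\varphi_k((x_0-x_j)/\sqrt2)$. The coefficients are mutually orthogonal, as they have different oscillator energies. Since $\varphi_k(0)\neq0$ for even $k$, only odd $k$ can occur. Hence $\phi$ is antisymmetric in all $n$ atoms. Conversely, every fully antisymmetric oscillator eigenstate is an eigenstate of $H$.

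For $E=m+N(N-1)/2$, the vector $\Pi_E\Psi_m$ is therefore the Slater determinant of the levels $0,\dots,N-1,m$, with squared norm $1/n$. In this determinant, $\imp<N$ has the probability $N/n$. All other terms of Eq.~(\ref{DE}) are non-negative.
\end{proof}

At high energy, the dipolar interactions thus protect the cloud. They detune the process in which the impurity takes the place of a majority atom.

\section{Summary and Outlook}

We have determined the steady state of a highly excited impurity in a trapped gas of dipolar fermions, for any number $N\geq2$ of majority atoms and for generic couplings. The impurity relaxes to an arcsine distribution, and keeps the fraction $(N^2+1)/(N+1)^2$ of its energy. This follows from the cluster structure of the spectrum modulo the trap frequency, which holds for all couplings.

Our proof gives no rate of convergence in $m$, and it does not decide whether a particular parameter set is generic. It also leaves open the steady state at $u=0$, and the level statistics of typical states, which Ref.~\cite{grass} studied numerically. The protection of the cloud relies on equidistant trap levels and equal trap frequencies. It would be interesting to find its lifetime in a slightly anharmonic trap, such as the one of Ref.~\cite{wenz}.

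\appendix

\section{Propagator estimates}
\label{app:prop}

We combine smoothing estimates in the sense of Kato \cite{katosmooth} with the dispersive bound of Iorio and O'Carroll \cite{iorio}. Write
\begin{equation}
 h=h_{\rm osc}+\sum_\alpha g_\alpha\gamma_\alpha^*\gamma_\alpha ,
\end{equation}
where $h_{\rm osc}$ is the oscillator part and $\alpha$ runs over pairs of atoms. For a dipolar pair, $\gamma_\alpha$ is multiplication by $U^{1/2}$. For a contact pair, it is the restriction to the contact plane. The $g_\alpha$ are arbitrary real numbers, so all $h^\D$ are included, and the argument applies equally to subsystems.

For a bounded time interval $I$, let
\begin{equation}
 W_\alpha(I)=\int_Idt\ e^{ih_{\rm osc}t}\gamma_\alpha^*\gamma_\alpha e^{-ih_{\rm osc}t}.
\end{equation}
This positive operator acts only on the relative coordinate of the pair. For a full period, it is diagonal in the orbitals of this coordinate, with entries $O(\|\varphi_k\|_\infty^2)\to0$. It is then compact on $L^2(\mathbb R)$, and by positivity so is every $W_\alpha(I)$. In particular, the map $(\Gamma\psi)_\alpha(t)=\gamma_\alpha e^{-ih_{\rm osc}t}\psi$ is bounded into the square-integrable functions on any interval $[0,T]$.

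Let $\hat g={\rm diag}(g_\alpha)$, and define the retarded operator
\begin{equation}
 (\mathcal Rf)_\alpha(t)=\sum_{\alpha'}\int_0^tds\ \gamma_\alpha e^{-ih_{\rm osc}(t-s)}\gamma_{\alpha'}^*f_{\alpha'}(s).
\end{equation}
For $\psi$ in the form domain and $f_\alpha(t)=\gamma_\alpha e^{-iht}\psi$, Duhamel's formula reads
\begin{equation}
\label{duhamel}
 (1+i\mathcal R\hat g)f=\Gamma\psi,\qquad e^{ih_{\rm osc}T}e^{-ihT}\psi=\psi-i\Gamma^*\hat gf .
\end{equation}

\emph{Short times.} Divide $[0,T]$ into intervals $I_l$ of length $\tau<1$. The blocks of $\mathcal R$ below the diagonal sum to the bounded, nilpotent operator $\mathcal R_\tau=\sum_{l>l'}1_{I_l}\Gamma\Gamma^*1_{I_{l'}}$. We claim that the diagonal blocks are small,
\begin{equation}
\label{blocks}
 \|\mathcal R-\mathcal R_\tau\|\leq C\sqrt\tau .
\end{equation}
If $\alpha'$ is a dipolar pair, Minkowski's inequality bounds the block applied to $f$ by $C\|\Gamma\|\,\|f\|_{L^1}\leq C\sqrt\tau\|f\|_{L^2}$. If $\alpha$ is a dipolar pair, the integral is bounded by $C\|\Gamma\|\,\|f\|_{L^2}$ at each $t$, which again gives a factor $\sqrt\tau$. For two contact pairs, Eq.~(\ref{blocks}) follows from Young's inequality and
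\begin{equation}
\label{disp}
 \|\gamma_\alpha e^{-ih_{\rm osc}t}\gamma_{\alpha'}^*\|\leq C|\sin t|^{-1/2}.
\end{equation}
For $\alpha=\alpha'$, this is the modulus of the one-dimensional Mehler kernel. Two different contact pairs share the impurity, so the normals of their planes enclose the angle $\pi/3$. In the span of the normals, the planes appear as two lines. Between points $q$ and $q'$ of these lines, the two-dimensional Mehler kernel is, up to a constant phase,
\begin{equation}
 \frac1{2\pi\sin t}\exp\Big(i\,\frac{(q^2+q'^2)\cos t-qq'}{2\sin t}\Big).
\end{equation}
By Plancherel's theorem, it has the norm $(\pi|\sin t|)^{-1/2}$. The other coordinates evolve unitarily. The bound (\ref{disp}) is unchanged by parallel shifts of the planes. All of the above integrals can therefore be justified by smearing the planes and passing to the limit.

For small $\tau$, the operator $1+i\mathcal R\hat g$ is block triangular with invertible diagonal blocks. It thus has a bounded inverse for couplings of any size.

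\emph{Smoothing.} Take $T=2\pi$. Then $\|f\|\leq C\|\psi\|$. Let $f^0$ and $\hat g^0$ belong to $g=0$. Subtracting the two equations (\ref{duhamel}) gives
\begin{equation}
 f-f^0=-i(1+i\mathcal R\hat g)^{-1}\mathcal R(\hat g-\hat g^0)f^0 .
\end{equation}
The right-hand side involves only the contact components of $f^0$, which proves Eq.~(\ref{S2}). If $\psi$ has energies in a unit interval around $E$, we can write $\psi=\int_0^1e^{-i(h-E)t}\psi'\,dt$ with $\|\psi'\|\leq2\|\psi\|$. Equation~(\ref{S1}) then follows from Eq.~(\ref{S2}) and the Cauchy--Schwarz inequality.

\emph{Compactness.} By uniform approximation and taking adjoints, it suffices to treat Eq.~(\ref{connected}) for $f(E)=e^{-iET}$, with $T$ a non-negative multiple of $2\pi$. Then $e^{ih_{\rm osc}T}=1$. By Eq.~(\ref{blocks}), we may replace $\mathcal R$ by $\mathcal R_\tau$ in Eq.~(\ref{duhamel}), with an error which vanishes in norm. Expanding the inverse in its finite geometric series gives
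\begin{equation}
 e^{-ih^\D T}=\lim_{\tau\to0}\prod_l\Big(1-i\sum_{\alpha\in\D}g_\alpha W_\alpha(I_l)\Big)
\end{equation}
in operator norm. Later times stand to the left, and $\alpha\in\D$ means that the pair lies within a cluster of $\D$.

Each monomial in the expansion of this product defines a graph on the atoms. Its connected components form a decomposition $\D'$, and the monomial occurs precisely for those $\D$ of which $\D'$ is a refinement. The sum of $(-1)^{|\D|-1}(|\D|-1)!$ over these $\D$ vanishes unless $|\D'|=1$. This is the M\"obius identity for set partitions. Hence only connected graphs remain in Eq.~(\ref{connected}).

A compact operator on $L^2(\mathbb R)$ is a norm limit of integrals of phase-space displacement operators with integrable weights. Approximate each factor $W_\alpha(I_l)$ in this way. The monomial becomes an integral of displacements in the relative phase space of all atoms. For a connected graph, the linear map from the individual displacements to their sum is onto. The total displacement then has an integrable weight as well. Such an integral is compact: it is a Hilbert--Schmidt operator if the weight is also square integrable, and its norm is bounded by the $L^1$ norm of the weight. This proves that the operator (\ref{connected}) is compact.

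\section{Generic couplings}
\label{app:generic}

Here we prove Lemma~\ref{lem:generic}. Condition (G3) excludes only the zeros of countably many nonzero analytic functions of $g$.

\emph{Condition (G1) within the cloud.} Let $X$ be a cluster of $k$ majority atoms. As functions of $u$, the eigenvalue branches of $h_X$ start from integers $L$. Their initial slopes are the eigenvalues of $\sum_{i<j}U((x_i-x_j)/\lambda)$, projected on the finite-dimensional shell with $L$ internal quanta. From Eq.~(\ref{U}),
\begin{equation}
 U(x)=\sqrt{2\pi}-4|x|+\tfrac32\sqrt{2\pi}\,x^2+O(|x|^3).
\end{equation}
The projection of $\sum_{i<j}(x_i-x_j)^2$ on the shell is the number $k[L+(k-1)/2]$. For large $\lambda$, the slopes are therefore
\begin{equation}
 \sqrt{2\pi}\binom k2-\frac{4\mu}\lambda+\frac{3\sqrt{2\pi}\,k}{2\lambda^2}\Big(L+\frac{k-1}2\Big)+O(\lambda^{-3}),
\end{equation}
where $\mu$ is an eigenvalue of the projection of $\sum_{i<j}|x_i-x_j|$.

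Fix the shells involved, and let $\lambda$ be large. A slope of the intact cloud differs from any sum of slopes of its fragments, because the fragments contain fewer pairs. Two slopes of the intact cloud from different shells also differ, either in the second term or else in the third. The product of all these differences is a polynomial in the matrix elements, so it is analytic in $\lambda>0$, and it is not identically zero. Taking all shells into account, the differences are nonzero for all but countably many $\lambda$.

For such $\lambda$, the corresponding differences of branches are non-constant analytic functions of $u$. They take integer values only at countably many $u$. The difference of two branches from the same shell vanishes at $u=0$, so it is either identically zero or non-constant. By Fubini's theorem, for almost every $(u,\lambda)$, no $\eps$ is congruent to another cloud energy or to a threshold of the cloud.

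\emph{Condition (G1) with the impurity.} Fix such a pair $(u,\lambda)$. Every proper $\D\neq\D_0$ splits the majority atoms. Its thresholds depend on $g$ only through a branch of the cluster which contains the impurity. A non-constant branch violates (G1) only at countably many $g$. A constant branch equals its value at $g=0$, where the impurity contributes an integer. The threshold is then one of the cloud, and has already been dealt with.

\emph{Condition (G2).} For fixed $\lambda$, distinct branches of $h_c$ meet only at countably many $u$. At all other $u$, the branches through $\eps$ coincide, so first-order perturbation theory shows that $P_\eps(\partial_uh_c)P_\eps$ is a multiple of $P_\eps$. The same argument applies to $\partial_\lambda h_c$ at fixed $u$. Both statements thus hold for almost every $(u,\lambda)$. The virial theorem, that is, the vanishing on $\Ran P_\eps$ of the projected commutator of $h_c$ with the generator of dilations, gives
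\begin{equation}
 P_\eps YP_\eps=P_\eps\Big(\eps+\frac{N-1}2-u\,\partial_uh_c+\frac\lambda2\,\partial_\lambda h_c\Big)P_\eps .
\end{equation}
This proves (G2).

\section{Contact matrix elements}
\label{app:contact}

We derive Eq.~(\ref{slopes}). Let $\sigma=\sqrt{N/n}$. If $q$ is the coordinate of the mode $b$, then $x_0-x_j=q/\sigma-y_j$. For a unit vector $\chi\in\Ran P_\eps$, we thus have
\begin{equation}
\label{Vrho}
 \bra{K,\chi}V\ket{K,\chi}=\sigma\int w\rho\,dx,\qquad w=\varphi_K^2,\qquad\rho(x)=\sum_j\bra\chi\delta(x-\sigma y_j)\ket\chi .
\end{equation}
Here $\int\rho=N$, and by (G2) the second moment of $\rho$ does not depend on $\chi$.

Since $U$ is bounded and Lipschitz continuous, it preserves the form domain. The eigenvalue equation then places $\chi$ in the domain of the power $3/2$ of the internal oscillator Hamiltonian. Hence any product of up to three coordinates and momenta maps $\chi$ to a square-integrable function. The Leibniz rule and the Cauchy--Schwarz inequality give
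\begin{equation}
\label{reg}
 \int|x|^k|\rho^{(l)}(x)|\,dx<\infty\qquad\text{for }l\leq3,\ k+l\leq6 .
\end{equation}

We split $\rho=(\kappa_0+\kappa_2x^2)e^{-x^2}+\tilde\rho$, such that $\int\tilde\rho=\int x^2\tilde\rho=0$. The coefficients $\kappa_0$ and $\kappa_2$ do not depend on $\chi$. Mehler's formula,
\begin{equation}
 \sum_Kt^K\varphi_K(x)^2=\frac{1}{\sqrt{\pi(1-t^2)}}\exp\Big(-\frac{1-t}{1+t}\,x^2\Big),
\end{equation}
yields
\begin{equation}
 \int we^{-x^2}dx=\frac{\beta_K}{\sqrt2},\qquad\int wx^2e^{-x^2}dx=\frac{\beta_K+\beta_{K-1}}{2^{5/2}},\qquad\beta_K=4^{-K}\binom{2K}K .
\end{equation}
By Stirling's formula, the Gaussian part contributes $\nu_1K^{-1/2}+\nu_2K^{-3/2}+O(K^{-5/2})$ to Eq.~(\ref{Vrho}), with $\nu_1=\sigma N/(\pi\sqrt2)$.

It remains to show that $\int w\tilde\rho=o(K^{-2})$. With $\Lambda=2K+1$, the oscillator equation implies $w'''+4(\Lambda-x^2)w'-4xw=0$. For a function $f$ with primitive $f^{(-1)}(x)=\int_{-\infty}^xf$, integration by parts gives
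\begin{equation}
\label{hyper}
 \Lambda\int wf\,dx=\int w\,\Big(x^2f+xf^{(-1)}-\frac{f''}4\Big)dx .
\end{equation}
Let $\rho_1=x^2\tilde\rho+x\tilde\rho^{(-1)}-\tilde\rho''/4$. Then $\int\rho_1=\frac12\int x^2\tilde\rho=0$, so the primitives of both $\tilde\rho$ and $\rho_1$ decay at both ends. Applying Eq.~(\ref{hyper}) twice, we find
\begin{equation}
\label{twice}
 \Lambda^2\int w\tilde\rho\,dx=\int w\,\big(x^2\rho_1+x\rho_1^{(-1)}\big)dx+\frac14\int w'\rho_1'\,dx .
\end{equation}
By Eq.~(\ref{reg}), the functions $x^2\rho_1$, $x\rho_1^{(-1)}$ and $(1+|x|)\rho_1'$ are integrable. The first integral tends to zero because $\|w\|_\infty\to0$.

For the second integral, note that $\varphi_K'^2+(\Lambda-x^2)\varphi_K^2$ has the derivative $-2xw$. It is therefore bounded by its value at the origin, which is $O(\sqrt\Lambda)$. This gives $|w'|\leq C$ for $|x|\leq\sqrt\Lambda/2$. Elsewhere, the ladder relations give $|w'|\leq C\sqrt\Lambda\leq2C|x|$. Thus $|w'|\leq C(1+|x|)$ for all $K$, while $w'\to0$ in the sense of distributions. Approximating $\rho_1'$ by test functions shows that the second integral in Eq.~(\ref{twice}) also tends to zero.

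We have obtained the expansion (\ref{slopes}) for the expectation value in every unit vector of the finite-dimensional space $\Ran P_\eps$. By polarization, it holds for the matrix $P_KVP_K$ in norm, and hence for its eigenvalues.

\begin{thebibliography}{99}
\bibitem{rigol} M. Rigol, V. Dunjko, and M. Olshanii, Nature \textbf{452}, 854 (2008).
\bibitem{reimann} P. Reimann and C. Eidecker-Dunkel, arXiv:2604.11392.
\bibitem{kinoshita} T. Kinoshita, T. Wenger, and D. S. Weiss, Nature \textbf{440}, 900 (2006).
\bibitem{tang} Y. Tang \emph{et al.}, Phys. Rev. X \textbf{8}, 021030 (2018).
\bibitem{wenz} A. N. Wenz \emph{et al.}, Science \textbf{342}, 457 (2013).
\bibitem{grass} T. Gra{\ss}, \emph{Quench dynamics of dipolar fermions in a one-dimensional harmonic trap}, arXiv:1507.05450.
\bibitem{fogarty} T. Fogarty, M. \'A. Garc\'ia-March, L. F. Santos, and N. L. Harshman, arXiv:2104.12934.
\bibitem{lydzba} P. {\L}yd\.zba and T. Sowi\'nski, arXiv:2110.11218.
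\bibitem{anhtai} T. D. Anh-Tai, M. Mikkelsen, T. Busch, and T. Fogarty, arXiv:2301.04818.
\bibitem{yang} Y. Yang and N. R. Cooper, \emph{Strong correlations in the dynamical evolution of lowest Landau level bosons}, arXiv:2602.01955.
\bibitem{kravchuk} P. Kravchuk and J. A. Mann, arXiv:2412.12328.
\bibitem{dodelson} M. Dodelson and A. Zhiboedov, arXiv:2204.09749.
\bibitem{hunziker} W. Hunziker and I. M. Sigal, J. Math. Phys. \textbf{41}, 3448 (2000).
\bibitem{damak} M. Damak and V. Georgescu, arXiv:0911.5126.
\bibitem{weinstein} A. Weinstein, Duke Math. J. \textbf{44}, 883 (1977).
\bibitem{sinha} S. Sinha and L. Santos, Phys. Rev. Lett. \textbf{99}, 140406 (2007).
\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Sec.~8.91.
\bibitem{kohn} W. Kohn, Phys. Rev. \textbf{123}, 1242 (1961).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chap.~VII, Secs.~3 and 4.
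\bibitem{katosmooth} T. Kato, Math. Ann. \textbf{162}, 258 (1966).
\bibitem{iorio} R. J. Iorio and M. O'Carroll, Commun. Math. Phys. \textbf{27}, 137 (1972).
\end{thebibliography}

\end{document}
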